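\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\gen}{\mathcal G^n_1}
\newcommand{\Dk}{D^{1,k}}
\newcommand{\alg}{\mathfrak g}
\newcommand{\tauo}{\tau_{\rm o}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf On the cosine--like normal form at simple resonances:
a proof by one Lie transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

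\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self--contained proof of the theorem of Biasco and Chierchia
which says that, at simple resonances of high order, a generic real--analytic,
nearly--integrable Hamiltonian has a cosine--like averaged potential and a
remainder exponentially small relative to it. We grade the perturbation by
Fourier order and use a norm in which the Poisson bracket is bounded. One
generating function then does the whole normalization, and the Schwarz lemma
controls both the potential and the remainder.

\noindent
The original (arXiv) statement omits a term depending only on the actions. We
restore this term and show by an example that it cannot be removed. The
quantitative hypotheses, the domains and the constants are the original ones.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let
\begin{equation}\label{ham}
H_\e(y,x)=h(y)+\e f(x)\,,\qquad (y,x)\in D\times\T^n\,,\qquad
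\T^n=\R^n/(2\pi\Z^n)\,,
\end{equation}
be a real--analytic Hamiltonian, with symplectic form $dy\wedge dx$ and
unperturbed frequencies $\omega:=\partial_yh$. Near a simple resonance
$\omega(y)\cdot k=0$, and away from the other resonances of order at most $K$,
averaging reduces $H_\e$ to a function of $y$ and $k\cdot x$, plus a remainder.
Biasco and Chierchia \cite[Theorem~2.1]{BC} showed\footnote{All numbers and all
comments concerning \cite{BC} refer to the arXiv text of July 2019.} that, for
generic $f$ and large $|k|_1\le K/3$, the averaged potential is close to
$2\e|f_k|\cos(k\cdot x+{\rm const})$, and the remainder is exponentially small
compared with $\e|f_k|$. This result underlies their study of secondary tori
\cite{BCglob,BCsing}.

If $f$ is analytic in a strip of width $s$, then $|f_k|\lesssim e^{-|k|_1s}$.
Two things must therefore be proved.
\begin{itemize}
\item[\bf (a)] {\sl The correction to the $k$--th Fourier coefficient is small
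on the scale $e^{-|k|_1s}$.}
\item[\bf (b)] {\sl The non--resonant coefficients are reduced to about
$e^{-Ks}$.}
\end{itemize}
The usual Normal Form Lemma \cite{P} shrinks the strip to width $s/6$, so it
does not give (a). In \cite[\S~4]{BC} the loss is brought down to $s/K$. This
takes a preliminary Lie transform followed by $K$ more, with Lie series estimates
on shrinking domains and an induction on the resonant and non--resonant
corrections produced at each step. The later papers \cite{BCglob,BCsing} rely on
that construction, and we know of no other proof.

Here we multiply the mode $e^{\ii\ell\cdot x}$ by $z^{|\ell|_1}$ and normalize
up to order $K$ in the complex parameter $z$. A term of order $m$ in $z$ is then
a trigonometric polynomial of degree at most $m$. We measure its coefficients on
an action domain reduced by an amount proportional to $m$. In a Poisson bracket,
differentiating this term in $x$ costs a factor $m$, while differentiating the
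other term in $y$ gains a factor $1/m$. The two factors cancel, and {\sl the
bracket is a bounded bilinear map on one fixed normed space}
(Lemma~\ref{bracket}). The generating function is then a fixed point of a
triangular map of a ball into itself. Finally, (a) and (b) are the same
estimate: the error in the $\ell$--th coefficient vanishes at $z=0$ to order
$|\ell|_1$, and to order greater than $K$ if $\ell$ is non--resonant, so the
Schwarz lemma bounds it at $z=1$. No transformations are composed, and no
estimate is propagated by induction.

Several ingredients are classical. Grouping the perturbation by Fourier order
goes back to Poincar\'e. It is used systematically by Giorgilli \cite{G},
together with domains that shrink with the order; see also \cite{GG}, and
\cite{MG} for high order resonances. These are the methods closest to ours; they
estimate the generating sequence recursively, order by order. Normalization by
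the flow of a single Hamiltonian is Hori's method \cite{H}; compare
\cite[\S~3.1]{FG} for a quantitative version. What we have not found elsewhere is
the bounded bracket, which replaces the recursive estimates, and the derivation
of (a) and (b) from one application of the Schwarz lemma.

The statement in \cite{BC} needs one correction. Averaging also produces a
function $\e g^k(y)$ of the actions alone. It is small, but not small compared
with $\e|f_k|$, and it is missing from the formula in \cite[Theorem~2.1]{BC}.
Without it the assertion is false (Appendix~\ref{app}), so we prove the theorem
with this term included. We do not revisit the genericity statements of
\cite{BC} or its variant for action--dependent potentials.

\section{Statements}\label{statements}

Let $n\ge2$. We write $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ for the Euclidean
norm, the $1$--norm and the maximum norm. For $U\subseteq\R^n$, let
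$U_r\subseteq\C^n$ be the union of the open Euclidean balls of radius $r$ centred
in $U$, and let $\T^n_s:=\{x\in\C^n:|\im x|_\infty<s\}/(2\pi\Z^n)$. For Fourier
series $f=\sum f_\ell e^{\ii\ell\cdot x}$ and
$u=\sum u_\ell(y)e^{\ii\ell\cdot x}$ put
\[
\|f\|_s:=\sup_\ell|f_\ell|e^{|\ell|_1s}\,,\qquad
\tn{u}_{U,r,s}:=\sup_{y\in U_r}\sum_\ell|u_\ell(y)|e^{|\ell|_1s}\,.
\]

\noindent
{\bf Assumption A} {\sl $D\subset\R^n$ is a bounded domain, $h$ is
real--analytic on $D_r$, and $\omega=\partial_yh$ is $L$--Lipschitz
on}\footnote{In \cite{BC} the constant $L$ is introduced on $D$, but it is taken
on $D_r$ in the proof (Remark~6.2--(ii) there). The further requirement that
$\omega$ be a diffeomorphism is not needed here.} $D_r$. {\sl The potential $f$
is real--analytic on $\T^n_s$, has zero average, and $\|f\|_s=1$.}

\medskip
Let $\gen$ be the set of vectors in $\Z^n$ whose components are coprime and whose
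first non--zero component is positive. Let ${\tt p}_k^\perp$ be the orthogonal
projection onto $k^\perp$. Given $K_2,\nu,\e>0$ and $k\in\gen$, set
\begin{equation}\label{alpha}
\alpha:=\sqrt\e\,K_2^\nu\,,\qquad r_k:=\frac{\alpha}{L|k|}\,.
\end{equation}
The simply resonant region\footnote{The definition in \cite{BC} also asks that
$|{\tt p}_k^\perp\omega(y)|<\sup_D|\omega|$. This is automatic when $\omega$ is a
diffeomorphism.} $\Dk$ consists of the points $y\in D$ such that
\begin{equation}\label{zone}
|\omega(y)\cdot k|<\alpha\,,\qquad
|{\tt p}_k^\perp\omega(y)\cdot\ell|>\frac{3\alpha K_2}{|k|}
\quad\text{for all }\ell\in\gen\setminus\Z k\text{ with }|\ell|_1\le K_2\,.
\end{equation}

\begin{theorem}\label{main}
Let Assumption A hold. Let $0<\delta,\gamma\le1$ satisfy
$\gamma\delta<2^9s^{-n}e^{-n^2/2}$, and put
\begin{equation}\label{tau}
\tauo:=\frac4s\log\Big(e+\frac{2^9}{s^n\gamma\delta}\Big)\,.
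\end{equation}
Suppose that $K_2\ge3K_1\ge6$, $\nu\ge\frac32n+2$, and
\begin{equation}\label{large}
K_2^{2\nu-3n-3}\ge e^{s+5}\,2^{n+11}n^{2n}\frac{L}{s^{2n+1}}\,
\frac1{\gamma\delta}\,,\qquad 0<\e\le\frac{(Lr)^2}{K_2^{2\nu}}\,.
\end{equation}
Let $k\in\gen$ satisfy $\tauo\le|k|_1\le K_1$ and
\begin{equation}\label{nondeg}
|f_k|\ge\delta\,|k|_1^{-n}e^{-|k|_1s}\,.
\end{equation}
Then there are $\theta^{(k)}\in[0,2\pi)$ and a real--analytic symplectic
embedding
\begin{equation}\label{domains}
\Psi_k:\Dk_{r_k/2}\times\T^n_{s(1-1/K_2)^2}\to
\Dk_{r_k}\times\T^n_{s(1-1/K_2)}
\end{equation}
such that
\begin{equation}\label{nf}
\boxed{H_\e\circ\Psi_k=h(y)+\e g^k(y)+2|f_k|\e\Big(\cos(k\cdot x+\theta^{(k)})
+{\tt G}^k(y,k\cdot x)+{\tt f}^k(y,x)\Big)}
\end{equation}
The functions $g^k$, ${\tt G}^k$, ${\tt f}^k$ are real--analytic,
${\tt G}^k(y,\cdot)$ has zero average, ${\tt f}^k$ has no Fourier modes in
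$\Z k$, and
\begin{gather}
\sup_{\Dk_{r_k/2}}|g^k|\le\gamma\delta\Big(\frac2{K_2}\Big)^n\,,\qquad
\tn{{\tt G}^k}_{\Dk,r_k/2,2}\le\gamma\,,\label{Gbound}\\
\tn{{\tt f}^k}_{\Dk,r_k/2,s(1-1/K_2)/2}\le
\frac{2^{10n}n^{3n}}{s^{3n}\delta}\,e^{-K_2s/8}\,.\label{fbound}
\end{gather}
\end{theorem}

\begin{remark}
(i) In \cite{BC} the potential belongs to the generic class
$\mathcal H_{s,\tauo}(\delta)$, defined by requiring \eqref{nondeg} for all
$k\in\gen$ with $|k|_1>\tauo$. We need \eqref{nondeg} only for the resonance
under study. At the endpoint $|k|_1=\tauo$ the class gives no information on
$f_k$, so \eqref{nondeg} has to be assumed there.

\smallskip\noindent
(ii) The term $g^k$ is the zero Fourier mode of the averaged potential. It is
lost in the proof of \cite[Proposition~7.1]{BC}, where the modes $|j|\le1$ are
estimated by keeping only $j=\pm1$. The later normal form in \cite[\S~2]{BBCZ}
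does contain such a term.

\smallskip\noindent
(iii) Since $g^k$ does not depend on the angles, it does not affect the shape of
the potential. For real $y$ and $\theta$, the first two $\theta$--derivatives of
${\tt G}^k$ are bounded by $e^{-2}$. Hence the critical points of
$\cos(\theta+\theta^{(k)})+{\tt G}^k(y,\theta)$ lie in the two arcs
$|\sin(\theta+\theta^{(k)})|\le1/2$. On each arc the first derivative changes
sign and the second does not vanish. So the potential is a Morse function with
exactly two critical points.
\end{remark}

\section{Functional setting}\label{setting}

Fix $U\subseteq\R^n$ and real numbers $\rho,\sigma>0$, $K\ge1$. For integers
$1\le m\le K$ put
\[
\rho_m:=\rho-\frac{m\rho}{4K}\ \ge\ \frac34\rho\,.
\]
Let $\alg$ be the space of polynomials in $z$ of the form
\[
u=\sum_{1\le m\le K}\ \sum_{|\ell|_1\le m}u_{m,\ell}(y)\,z^me^{\ii\ell\cdot x}\,,
\]
with $u_{m,\ell}$ bounded and holomorphic on $U_{\rho_m}$, and with norm
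\[
\|u\|:=\sum_{m,\ell}e^{m\sigma}\sup_{U_{\rho_m}}|u_{m,\ell}|\,.
\]
Let $\{u,v\}:=\partial_xu\cdot\partial_yv-\partial_yu\cdot\partial_xv$. We write
$[u,v]$ for $\{u,v\}$ with all powers $z^m$, $m>K$, deleted.

\begin{lemma}\label{bracket}
If $u,v\in\alg$, then $[u,v]\in\alg$ and
$\displaystyle\|[u,v]\|\le\frac{8K}\rho\,\|u\|\,\|v\|$.
\end{lemma}

\begin{proof}
It is enough to take $u=A(y)z^me^{\ii\ell\cdot x}$ and
$v=B(y)z^{m'}e^{\ii\ell'\cdot x}$ with $m+m'\le K$. Then
\[
[u,v]=\ii\big(A\;\ell\cdot\partial_yB-B\;\ell'\cdot\partial_yA\big)\,
z^{m+m'}e^{\ii(\ell+\ell')\cdot x}\,,\qquad|\ell+\ell'|_1\le m+m'\,.
\]
Let $y\in U_{\rho_{m+m'}}$. Since $|\ell|\le m$, the disc
$\{y+\zeta\ell:\zeta\in\C,\ |\zeta|\le\rho/(4K)\}$ lies in $U_{\rho_{m'}}$.
Cauchy's estimate in $\zeta$ gives
$|\ell\cdot\partial_yB(y)|\le(4K/\rho)\sup_{U_{\rho_{m'}}}|B|$. The other term
is symmetric.
\end{proof}

We evaluate elements of $\alg$ on the open set
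\[
\Omega:=\big\{(z,y,x):\ y\in U_{5\rho/8}\,,\ |z|\,e^{|\im x|_\infty}<e^\sigma
\big\}\,.
\]
There $|z^me^{\ii\ell\cdot x}|\le e^{m\sigma}$ whenever $|\ell|_1\le m$. Using
also Cauchy's estimate on balls of radius $\rho/8$, we get
\begin{equation}\label{values}
|u|\le\|u\|\,,\qquad|\partial_xu|\le K\|u\|\,,\qquad
|\partial_yu|\le\frac8\rho\|u\|\qquad\text{on }\Omega\,.
\end{equation}

\section{A normal form lemma with one generating function}\label{normal}

Given a sublattice $\Lambda\subseteq\Z^n$, let $P$ be the projection onto the
Fourier modes $\ell\notin\Lambda$ with $|\ell|_1\le K$.

\begin{proposition}\label{NFL}
Let $0<d<\sigma$ and $a,\mu>0$. Let $h(y)$ and
$F=\sum_{\ell\ne0}F_\ell(y)e^{\ii\ell\cdot x}$ be real--analytic on
$U_\rho\times\T^n_\sigma$. Assume that
\begin{gather}
|\partial_yh(y)\cdot\ell|\ge a\qquad
\text{for }y\in U_\rho\,,\ \ell\notin\Lambda\,,\ |\ell|_1\le K\,,\label{nonres}\\
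\sum_\ell e^{|\ell|_1\sigma}\sup_{U_\rho}|F_\ell|\le\mu\,,\qquad
\vartheta:=\frac{16\mu}{a\rho}\Big(K+\frac1d\Big)\le\frac14\,.\label{small}
\end{gather}
Then there is a real--analytic symplectic embedding
$\Psi:U_{\rho/2}\times\T^n_{\sigma-d}\to U_\rho\times\T^n_\sigma$, moving the
angles by at most $d$, such that
\[
(h+F)\circ\Psi=h+F-PF+R\,,
\]
where, on $U_{\rho/2}$,
\begin{equation}\label{Rbound}
|R_\ell|\le8\vartheta\mu\cdot
\begin{cases}
e^{-(\sigma-d)|\ell|_1}&\text{if }\ell\in\Lambda\,,\\
e^{-(\sigma-d)\max\{K,|\ell|_1\}}&\text{if }\ell\notin\Lambda\,.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Put $\tilde F:=\sum_\ell F_\ell(y)z^{|\ell|_1}e^{\ii\ell\cdot x}$, and let
$\varphi\in\alg$ be its part of degree at most $K$ in $z$. Then
$|\tilde F|\le\mu$ on $\Omega$, and $\|\varphi\|\le\mu$.

\medskip\noindent
{\sl The generating function.} For $w\in P\alg$, let $\chi=\chi_w\in\alg$ have
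coefficients $w_{m,\ell}/(\ii\,\partial_yh\cdot\ell)$, $\ell\notin\Lambda$. Then
$\{h,\chi\}=-w$ and $\|\chi\|\le\|w\|/a$. With $\ad_\chi u:=[u,\chi]$, define
\[
Q(w):=\sum_{p\ge1}\ad_\chi^p\Big(\frac\varphi{p!}-\frac w{(p+1)!}\Big)\,.
\]
The sum is finite, because $\ad_\chi$ raises the order in $z$. If
$\|w\|\le2\mu$, Lemma~\ref{bracket} shows that $\ad_\chi$ has norm at most
$16K\mu/(a\rho)\le\vartheta$. Hence
\begin{equation}\label{Q}
\|Q(w)\|\le2\mu(e^\vartheta-1)\le4\vartheta\mu\le\mu\,.
\end{equation}
Thus $w\mapsto P(\varphi+Q(w))$ maps the ball $\|w\|\le2\mu$ of $P\alg$ into
itself. The coefficient of $z^m$ in $Q(w)$ depends only on the coefficients of
$w$ of order less than $m$. So the iterates of $0$ are constant after
$\lfloor K\rfloor$ steps, and we obtain
\begin{equation}\label{fixed}
w=P\varphi+PQ(w)\,,\qquad\|w\|\le2\mu\,.
\end{equation}
Each operation preserves reality, so $\chi=\chi_w$ is real for real $z,y,x$.

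\medskip\noindent
{\sl The flow.} Let $\Phi^t$ be the Hamiltonian flow of $\chi$, with $z$ as a
parameter. By \eqref{values}, on $\Omega$ we have
$|\dot y|\le2K\mu/a\le\vartheta\rho/8$ and
$|\dot x|\le16\mu/(a\rho)\le\vartheta d$. Therefore, for complex times
$|t|<1/\vartheta$, the flow is defined and holomorphic on
\[
\Omega':=\big\{(z,y,x):\ y\in U_{\rho/2}\,,\
|z|\,e^{|\im x|_\infty}<e^{\sigma-d}\big\}
\]
and takes values in $\Omega$. For $u$ bounded and holomorphic on $\Omega$, the
Schwarz lemma in $t$ gives $|u\circ\Phi^t-u|\le2\vartheta|t|\sup_\Omega|u|$ on
$\Omega'$. Since $\frac{d}{dt}\,h\circ\Phi^t=-w\circ\Phi^t$, we find
\[
(h+\tilde F)\circ\Phi^1=h+\tilde F-w+E\,,\qquad
E:=(\tilde F\circ\Phi^1-\tilde F)-\int_0^1(w\circ\Phi^t-w)\,dt\,,
\]
with $|E|\le4\vartheta\mu$. Set $\tilde R:=E-PQ(w)$. By \eqref{Q} and
\eqref{fixed},
\begin{equation}\label{Rtilde}
(h+\tilde F)\circ\Phi^1=h+\tilde F-P\varphi+\tilde R\,,\qquad
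|\tilde R|\le8\vartheta\mu\quad\text{on }\Omega'\,.
\end{equation}
Let $\Psi$ and $R$ be the restrictions of $\Phi^1$ and $\tilde R$ to $z=1$. It
remains to prove \eqref{Rbound}.

\medskip\noindent
{\sl The Fourier coefficients.} Write $\mathcal Lu:=\{u,\chi\}$. Taylor expansion
in $t$, on the disc of radius $1/\vartheta>1$, gives
\[
E=\sum_{p\ge1}\mathcal L^p\Big(\frac{\tilde F}{p!}-\frac w{(p+1)!}\Big)\,,
\]
uniformly on $\Omega'$. This has two consequences. First, $E$ contains only
monomials $z^me^{\ii\ell\cdot x}$ with $|\ell|_1\le m$, since Poisson brackets
preserve this property; the same is then true of $\tilde R$. Second, $E$ agrees
with $Q(w)$ up to order $K$ in $z$. So, up to that order, $\tilde R$ equals
$Q(w)-PQ(w)$, which has modes only in $\Lambda$.

Fix $y\in U_{\rho/2}$. By \eqref{Rtilde}, the Fourier coefficient
$z\mapsto\tilde R_\ell(z,y)$ is holomorphic and bounded by $8\vartheta\mu$ on the
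disc $|z|<e^{\sigma-d}$. We have just seen that it vanishes at $0$ to order at
least $|\ell|_1$, and to order greater than $K$ if $\ell\notin\Lambda$. The
Schwarz lemma, applied at $z=1$, gives \eqref{Rbound}.
\end{proof}

\begin{remark}
For a loss $d=\sigma/K$, condition \eqref{small} is linear in $K$, as in
\cite{P}. The corresponding condition in \cite[Proposition~4.1]{BC} is quadratic.
That proposition bounds $R$ in a summed norm; the coefficientwise bounds
\eqref{Rbound} are all that we need.
\end{remark}

\section{Proof of the main result}\label{proofmain}

We use two elementary inequalities, valid for $t,\xi>0$:
\begin{equation}\label{elem}
\sum_{\ell\in\Z^n\setminus\{0\}}e^{-t|\ell|_1}\le\Big(\frac{n+2}t\Big)^n\,,
\qquad\xi^ne^{-t\xi}\le\Big(\frac n{et}\Big)^n\,.
\end{equation}
The second is calculus. For the first, note that $|v|_1\le\frac{n+2}2|\ell|_1$
for $v$ in the unit cube centred at $\ell\neq0$, and integrate
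$e^{-2t|v|_1/(n+2)}$ over $\R^n$.

\subsection{Averaging}

Write $K:=K_2$, so that $|k|\le|k|_1\le K/3$. We apply Proposition~\ref{NFL} with
$F=\e f$, $U=\Dk$, $\Lambda=\Z k$ and
\[
\rho=r_k\,,\quad a=\frac{\alpha K}{|k|}\,,\quad d=\frac s{2K}\,,\quad
\sigma=s-d\,,\quad\mu=\e M\,,\quad M:=e^2\Big(\frac{2nK}s\Big)^n.
\]
Put $b:=\sigma-d=s(1-1/K)$. The bound on $\e$ in \eqref{large} gives $\rho\le r$.

Condition \eqref{nonres} is checked as in \cite{BC}. For $y\in\Dk$ and $\ell$ as
in \eqref{zone},
\[
|\omega(y)\cdot\ell|\ge|{\tt p}_k^\perp\omega(y)\cdot\ell|
-|\omega(y)\cdot k|\,\frac{|\ell|}{|k|}\ge2a\,.
\]
Passing to $U_\rho$ costs at most $L\rho K=a$. Every $\ell\notin\Z k$ with
$|\ell|_1\le K$ is a non--zero integer multiple of such a vector, so
\eqref{nonres} holds.

The first inequality in \eqref{small} follows from \eqref{elem} with $t=d$, since
$(n+2)^n\le e^2n^n$. Next, $a\rho\ge9\e K^{2\nu-1}/L$, so
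$\vartheta\le2LMK^{2-2\nu}(s+2)/s$. Using \eqref{large} and $s+2\le4e^{s/4}$, we
get
\begin{equation}\label{eta}
\eta:=8\vartheta M\le16e^4\,(2n)^{2n}\frac{L\,(s+2)}{s^{2n+1}K^{2\nu-2n-2}}
\le\frac{\gamma\delta}{32}\Big(\frac2K\Big)^ne^{-3s/4}\,.
\end{equation}
By \eqref{elem}, $s^ne^{-3s/4}\le n^n$, so $e^{-3s/4}\le M$. Thus
$\vartheta=\eta/(8M)\le1/4$, and the proposition applies.

Since $s(1-1/K)^2+d\le b$, the map $\Psi$ restricts to a map $\Psi_k$ as in
\eqref{domains}. Write
$H_\e\circ\Psi_k=h(y)+\e\sum_\ell c_\ell(y)e^{\ii\ell\cdot x}$. By
\eqref{Rbound}, on $\Dk_{r_k/2}$,
\begin{align}
|c_\ell-f_\ell|&\le\eta\,e^{-b|\ell|_1}&&\text{if }\ell\in\Z k\,,\label{res}\\
|c_\ell|&\le2e^{-3s/4}e^{-b\max\{K,|\ell|_1\}}&&\text{if }\ell\notin\Z k\,.
\label{nres}
\end{align}
In \eqref{nres} we used $\eta\le e^{-3s/4}$ and the bound
$|f_\ell|\le e^{-s}e^{-b|\ell|_1}$, valid for $|\ell|_1>K$.

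Define $\theta^{(k)}$ by $f_k=|f_k|e^{\ii\theta^{(k)}}$, and set $g^k:=c_0$,
\[
{\tt G}^k:=\frac1{2|f_k|}\sum_{j\ne0}c_{jk}e^{\ii j\theta}
-\cos(\theta+\theta^{(k)})\,,\qquad
{\tt f}^k:=\frac1{2|f_k|}\sum_{\ell\notin\Z k}c_\ell e^{\ii\ell\cdot x}\,.
\]
Then \eqref{nf} holds, and \eqref{res} with $\ell=0$ gives $|g^k|\le\eta$. This
is the first bound in \eqref{Gbound}.

\subsection{The potential}

Let $T:=|k|_1s\ge\tauo s$. By \eqref{tau} and the assumption on $\gamma\delta$,
we have $e^{-T/4}\le2^{-9}s^n\gamma\delta$ and $T>2n^2\ge8$. In particular
$n\log T\le\sqrt{T/2}\,\sqrt T\le3T/4$, and so
\begin{equation}\label{kT}
|k|_1^ne^{-T}=s^{-n}T^ne^{-T}\le2^{-9}\gamma\delta\,.
\end{equation}
Moreover $b|k|_1\ge T-s/3$ and $b|k|_1\ge5T/6>6$. By \eqref{res} and
$\|f\|_s=1$,
\begin{align*}
|f_k|\,\tn{{\tt G}^k}_{\Dk,r_k/2,2}
&\le\eta\sum_{j\ge1}e^{-j(b|k|_1-2)}+\sum_{j\ge2}e^{-j(T-2)}\\
&\le2e^{-T}\big(\eta\,e^{2+s/3}+e^{4-T}\big)\,.
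\end{align*}
Divide by $|f_k|\ge\delta|k|_1^{-n}e^{-T}$, and use \eqref{eta}, \eqref{kT} and
$|k|_1\le K/3$. The result is at most $(e^2/16+e^4/256)\gamma<\gamma$, which
completes \eqref{Gbound}.

\subsection{The remainder}

Since $b/2>s/48$,
\[
b\max\{K,|\ell|_1\}-\frac b2|\ell|_1
\ \ge\ \Big(\frac b2-\frac s{48}\Big)K+\frac s{48}|\ell|_1
\ =\ \frac{23Ks}{48}-\frac s2+\frac s{48}|\ell|_1\,.
\]
Hence, by \eqref{nres}, \eqref{elem} and $n+2\le2n$,
\[
|f_k|\,\tn{{\tt f}^k}_{\Dk,r_k/2,b/2}\le
\Big(\frac{96n}s\Big)^ne^{-s/4}e^{-23Ks/48}\,.
\]
Now $|f_k|\ge\delta(3/K)^ne^{-Ks/3}$. Applying the second inequality in
\eqref{elem} twice, we obtain
\begin{align*}
\tn{{\tt f}^k}_{\Dk,r_k/2,b/2}
&\le\frac{e^{-Ks/8}}\delta\Big(\frac{32n}s\Big)^n
\big(K^ne^{-Ks/48}\big)\,e^{-s/4}\\
&\le\frac{e^{-Ks/8}}\delta
\Big(\frac{32n}s\cdot\frac{48n}{es}\cdot\frac{4n}{es}\Big)^n.
\end{align*}
As $6144/e^2<2^{10}$, this is \eqref{fbound}. Theorem~\ref{main} is proved.\qed

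\appendix
\section{The action--dependent term cannot be omitted}\label{app}

This appendix is not used in the proof of Theorem~\ref{main}.

\begin{proposition}
There are data satisfying all the hypotheses of Theorem~\ref{main} and of
{\rm\cite[Theorem~2.1]{BC}} for which no real--analytic symplectic map
\eqref{domains} satisfies \eqref{nf}--\eqref{fbound} with $g^k\equiv0$. This
remains so if ${\tt G}^k$ is allowed to have non--zero average.
\end{proposition}

\begin{proof}
Let $N$ be a large integer; implied constants do not depend on $N$. Take $n=2$,
$h=|y|^2/2$, $s=\gamma=L=\e=1$ (the scaling $y\mapsto\sqrt\e\,y$ then gives an
example for every $\e>0$), and
\[
K_1=N\,,\quad K_2=3N\,,\quad\nu=10\,,\quad\delta=N^{-10}\,,\quad
k=(1,1-N)\,,\quad r=\alpha=(3N)^{10}\,.
\]
Let $y^0:=10\alpha\,(N-1,1)\in\Z^2$, and let $D$ be the ball $|y|<2|y^0|$. We
have $y^0\cdot k=0$, and $|y^0\cdot\ell|\ge10\alpha$ for $\ell\notin\Z k$. So
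$y^0\in\Dk$. Let $f=V(x_1)+W(x)$, where
\[
V:=\frac2e\cos x_1\,,\qquad
W:=\delta\sum_{|\ell|_1>\tauo}|\ell|_1^{-2}e^{-|\ell|_1}e^{\ii\ell\cdot x}\,.
\]
All the hypotheses hold for large $N$. Since $e^{-\tauo}\le\delta^4$, both $W$
and $\partial_xW$ are $O(N^{-50})$ on $\T^2$.

Suppose that $\Psi_k$ exists with $g^k\equiv0$. Then
$H_\e\circ\Psi_k-h=O(e^{-N})$ on $\Dk_{r_k/2}\times\T^2_{1/N}$, and
$r_k\asymp N^9$. By Cauchy's estimate, the orbit of $H_\e\circ\Psi_k$ through
$(y^0,0)$ is $(y^0,ty^0)+O(Ne^{-N})$ for $0\le t\le2\pi$. As $y^0\in\Z^2$, it
closes at time $2\pi$ up to $O(Ne^{-N})$.

Let $X_1,X_2$ be the angle components of $\Psi_k$. We have $|e^{\ii X_j}|\le e$,
so Cauchy's estimate shows that their derivatives are $O(1)$ at real points with
$|y-y^0|\le1$. The image of our orbit is therefore a real orbit $(Y(t),X(t))$ of
$H_\e$ which, after lifting the angles to $\R^2$, satisfies
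\[
X(2\pi)-X(0)=2\pi q+O(Ne^{-N})\,,\qquad H_\e(Y,X)=\tfrac12|y^0|^2+O(e^{-N})
\]
for some $q\in\Z^2$.

Here $|Y|\asymp|y^0|\asymp N^{11}$. Also $|Y\cdot k|<2\alpha$, because
$Y\in\Dk_{r_k}$. Hence $Y_2=O(N^{10})$. From $\dot X_2=Y_2$ and
$\dot Y_2=O(N^{-50})$ we get $Y_2=q_2+O(N^{-50})$. The energy relation becomes
\[
Y_1^2=I-2V(X_1)+O(N^{-39})\,,\qquad I:=|y^0|^2-q_2^2\in\Z\,,\qquad
I\asymp N^{22}\,.
\]
Thus $X_1$ is monotone, and
\[
\frac1{|\dot X_1|}=\frac1{\sqrt I}
\Big(1+\frac VI+\frac{3V^2}{2I^2}+O(N^{-61})\Big)\,.
\]
Integrate in $X_1$ along the orbit. The averages of $V$ and $V^2$ are $0$ and
$2e^{-2}$, and the elapsed time is $2\pi$. We obtain
$\sqrt I=|q_1|\big(1+3e^{-2}I^{-2}+O(N^{-61})\big)$, that is,
\[
I-q_1^2=\frac6{e^2I}+O(N^{-39})\,.
\]
For large $N$ the right side lies strictly between $0$ and $1$, while the left
side is an integer. This is a contradiction.
\end{proof}

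\end{document}
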